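# Auger decay of para excitons in Cu₂O by carrier exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing calculations find that two para excitons in unstressed Cu₂O have a negligible Auger decay rate, because a para exciton cannot recombine. We show that this selection rule fails, since the electron of one exciton can recombine with the hole of the other. We evaluate this exchange amplitude in closed form. In the model of Kavoulakis and Baym, the para-para coefficient is at least half the coefficient of the process hitherto regarded as dominant. For a large gap and a negligible ortho-para splitting, we obtain the spin dependence of the rate to all orders in the exciton-exciton interaction. The para-para, ortho-ortho and ortho-para coefficients obey $3A_{oo}=A_{pp}+A_{op}$, and at low temperature their ratio is $3:1:0$. We also calculate the phonon-free rate for excitons at rest, which does not vanish in a condensate.

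## I. Introduction

Experiments on Bose-Einstein condensation of excitons in Cu₂O are limited by a loss process whose rate grows as the square of the density [1–3]. The loss persists in a cold gas of para excitons, the species that is to be condensed [2,3]. It is usually attributed to Auger decay, in which two excitons are replaced by an energetic electron and hole. We write the number of such events per unit volume and time in a noncondensed gas as

$$R=A_{pp}n_p^2+A_{op}n_on_p+A_{oo}n_o^2, \tag{1}$$

where $n_p$ and $n_o$ are the densities of para excitons and of unpolarized ortho excitons.

The microscopic theory is due to Kavoulakis and Baym [4]. They found that the fastest process involves a $\Gamma_{12}^-$ phonon and requires the recombining exciton to be an ortho exciton. The corresponding para-exciton process was slower by a factor of about $5\times10^3$. Their leading phonon-free rate was proportional to the temperature. They estimated the diagrams in which carriers from different excitons recombine, and discarded them.

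Semkat *et al.* [5] recalculated the phonon-assisted rate with a momentum-dependent deformation potential. They too kept only the diagrams without exchange, and retained the selection rule. Para-exciton loss has therefore been ascribed to stress, or, by Jang and Wolfe [6], to capture into short-lived biexcitons.

Here we show that the exchange diagrams are of the same order as the others. Para-para decay then needs neither stress nor a bound state. The reason is that the Auger process transfers a large momentum, and so acts on three carriers at almost the same point. At that point it no longer matters which exciton each carrier came from.

Several ingredients come from earlier work. Hangleiter and Häcker [7] expressed Auger rates through carrier correlations at contact. Annihilation of dark excitons has been computed numerically for monolayer semiconductors [8]. The resolution of exciton collisions into carrier-singlet and carrier-triplet channels is known from elastic scattering [9]. The biexciton capture coefficients of Ref. [6], as listed in Ref. [5], already have the ratio $3:1:0$. What is new here is that the Auger process itself has this structure, together with the sum rule, the bounds and the explicit rates.

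In Sec. II we construct the two-exciton state. In Sec. III we calculate the exchange part of the phonon-assisted process and bound the para-para rate from below, for any value of the gap. In Sec. IV we include the exciton-exciton interaction to all orders, for a large gap. We treat the direct process in Sec. V and the ortho-para splitting in Sec. VI, and compare with experiment in Sec. VII.

## II. Spin states – the two-exciton wave function

As in Ref. [4], the excitons are built from parabolic $\Gamma_6^+$ and $\Gamma_7^+$ bands, with masses $m_e$ and $m_h$. We write $M=m_e+m_h$ and $\mu=m_em_h/M$. The relative wave function and its Fourier transform are

$$\phi(r)=\phi_0e^{-r/a},\qquad \phi_{k}=\frac{8\pi a^3\phi_0}{(1+k^2a^2)^2},\qquad \phi_0^2=\frac1{\pi a^3}. \tag{2}$$

The internal state of an exciton is a normalized $2\times2$ matrix $\chi_{\sigma\tau}$, where $\sigma$ is the electron spin and $\tau$ is the hole pseudospin. Repeated spin indices are summed. Let $\xi=i\sigma_y$. With a suitable choice of phases for the hole states, the para state and the three Cartesian ortho states are

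$$\chi_\alpha=U_\alpha\xi/\sqrt2,\qquad U_0=1,\qquad U_j=i\sigma_j\quad(j=1,2,3). \tag{3}$$

All four are invariant under time reversal.

For $\chi=\sum c_\alpha\chi_\alpha$ and $\chi'=\sum c'_\alpha\chi_\alpha$ we define the symmetric bilinear form

$$(\chi,\chi')\equiv\xi_{\sigma\sigma'}\xi_{\tau\tau'}\chi_{\sigma\tau}\chi'_{\sigma'\tau'}=\sum_\alpha c_\alpha c'_\alpha . \tag{4}$$

The last equality follows from $(\chi,\chi)=2\det\chi=\sum c_\alpha^2$.

Consider two excitons in a volume $\Omega$, with distinct momenta that both tend to zero. Let $\Psi$ be the amplitude for removing electrons $({\bf r}_1,\sigma)$, $({\bf r}_2,\sigma')$ and holes $({\bf r}_a,\tau)$, $({\bf r}_b,\tau')$. It is

$$\Psi=\frac1\Omega\left[T^d\,\Phi({\bf r}_1,{\bf r}_a;{\bf r}_2,{\bf r}_b)-T^x\,\Phi({\bf r}_2,{\bf r}_a;{\bf r}_1,{\bf r}_b)\right], \tag{5}$$

where

$$T^d=\chi_{\sigma\tau}\chi'_{\sigma'\tau'}+\chi'_{\sigma\tau}\chi_{\sigma'\tau'},$$

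and $T^x$ is $T^d$ with $\sigma$ and $\sigma'$ interchanged. For noninteracting excitons, which is the approximation of Refs. [4,5],

$$\Phi=\phi({\bf r}_1-{\bf r}_a)\,\phi({\bf r}_2-{\bf r}_b). \tag{6}$$

The difference $T^d-T^x$ is odd in $\sigma,\sigma'$ and even under simultaneous interchange of electrons and holes. It is therefore odd in $\tau,\tau'$ as well, and is proportional to $\xi_{\sigma\sigma'}\xi_{\tau\tau'}$. Contraction with this tensor fixes the coefficient:

$$T^d-T^x=(\chi,\chi')\,\xi_{\sigma\sigma'}\xi_{\tau\tau'}. \tag{7}$$

## III. Phonon-assisted process – the exchange matrix element and a bound on the rate

In this process an electron ${\bf k}$ and a hole ${\bf p}$ recombine through an odd-parity band. They emit a phonon ${\bf Q}$ and transfer the momentum ${\bf q}={\bf k}+{\bf p}-{\bf Q}$ to a third carrier. With the energy denominators taken at the zone center, as in Ref. [4], the interaction is

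$$H_{\rm ph}=\frac{4\pi e^2}{\epsilon_\infty\Omega^{3/2}}\sum\frac{{\bf q}\cdot{\bf d}^\lambda_{\sigma\tau}}{q^2}\,b^\dagger_{\lambda{\bf Q}}\,\rho^\dagger_{\bf q}\,h_{\tau{\bf p}}e_{\sigma{\bf k}}. \tag{8}$$

Here $\rho_{\bf q}^\dagger=\sum(e^\dagger_{{\bf k}+{\bf q}}e_{\bf k}-h^\dagger_{{\bf k}+{\bf q}}h_{\bf k})$, the index $\lambda$ labels the phonon polarization, and ${\bf d}^\lambda$ is the phonon-induced transition dipole.

We impose the para-exciton selection rule exactly, so that ${\bf d}^\lambda_{\sigma\tau}\chi_{0,\sigma\tau}=0$. Cubic symmetry gives, for any real vector ${\bf v}$,

$$\sum_\lambda{\rm tr}\,({\bf v}\cdot{\bf d}^\lambda)^\dagger({\bf v}\cdot{\bf d}^\lambda)=3w\,v^2. \tag{9}$$

In Ref. [4], $w$ is a constant. A momentum-dependent deformation potential multiplies ${\bf d}^\lambda$ by a scalar function of $Q$, so we allow any $w(Q)\ge0$.

Let the final carriers have momenta ${\bf k}_e$ and ${\bf k}_h$, so that ${\bf Q}=-{\bf k}_e-{\bf k}_h$. In the first term of Eq. (5), the recombining pair has zero total momentum and ${\bf q}=-{\bf Q}$. In the second term, the ejected carrier starts with a momentum ${\bf k}'$ that must be integrated over. Its ejection to momentum ${\bf k}$ produces the factor

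$$\phi_0{\bf F}({\bf k})=\int\frac{d^3k'}{(2\pi)^3}\,\phi_{k'}\frac{{\bf k}-{\bf k}'}{|{\bf k}-{\bf k}'|^2}. \tag{10}$$

The field ${\bf F}$ is radial. The divergence of the right side of Eq. (10) is the Fourier transform of $\phi(r)/4\pi r$, which is $\phi_0/(k^2+a^{-2})$. Gauss's theorem then gives

$${\bf F}({\bf k})=\frac{\bf k}{k^2}\,g(ka),\qquad g(x)=1-\frac{\arctan x}{x}=\int_0^1\frac{x^2s^2\,ds}{1+x^2s^2}. \tag{11}$$

The function $g$ increases from 0 to 1.

The complete matrix element is thus

$${\cal M}_{\sigma'\tau'}=\frac{4\pi e^2\phi_0}{\epsilon_\infty\Omega^{3/2}}\;{\bf d}^\lambda_{\sigma\tau}\cdot\left({\bf v}_dT^d-{\bf v}_xT^x\right), \tag{12}$$

with

$${\bf v}_d=(\phi_{k_h}-\phi_{k_e})\frac{{\bf k}_e+{\bf k}_h}{|{\bf k}_e+{\bf k}_h|^2},\qquad{\bf v}_x=\phi_{k_h}{\bf F}({\bf k}_e)-\phi_{k_e}{\bf F}({\bf k}_h). \tag{13}$$

For two para excitons the contraction of ${\bf d}^\lambda$ with $T^d$ vanishes. By Eq. (7), its contraction with $-T^x$ is then $\xi^T{\bf d}^\lambda\xi$, which has the same norm as ${\bf d}^\lambda$. The exchange term therefore carries the full strength of the ortho-exciton vertex.

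We now calculate the rate. Let $E=E_g-2E_b-\hbar\omega$ be the energy released, where $E_g$ is the gap, $E_b$ the binding energy and $\hbar\omega$ the phonon energy. We neglect the ortho-para splitting in comparison with $E$, and define $k_g$ by $E=\hbar^2k_g^2/2\mu$. The golden rule involves integrals of the form

$$I[f]=\frac{2\pi}{\hbar}\left(\frac{4\pi e^2\phi_0}{\epsilon_\infty}\right)^2\int\frac{d^3k_e\,d^3k_h}{(2\pi)^6}\,w(Q)\,f\;\delta\!\left(E-\frac{\hbar^2k_e^2}{2m_e}-\frac{\hbar^2k_h^2}{2m_h}\right).$$

Let $A_0$ denote the ortho-para coefficient obtained when exchange is omitted. This is the process calculated in Refs. [4,5]. We use Eq. (9), average over the ortho states in $A_0$, and count each pair of para excitons once. The result is

$$A_0=I[v_d^2],\qquad A_{pp}=\tfrac32\,I[v_x^2]. \tag{14}$$

For $k_ga\gg1$ and slowly varying $w$, both integrals come from the regions where one carrier is fast and the other has momentum of order $1/a$. There ${\bf v}_x\to{\bf v}_d$, so that $A_{pp}\to\frac32A_0$.

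At finite gap we compare the integrands. Let $k$ be the larger of $k_e$ and $k_h$, and let $tk$ be the smaller. Energy conservation requires $k\ge k_g$. Put $x=ka$ and $y=(1+t^2x^2)/(1+x^2)$. Then $\phi_k=y^2\phi_{tk}$ and $t^2\le y\le1$.

For constant $w$ we may average over the angle between the two momenta. The cross term in $v_x^2$ drops out, and

$$\overline{v_x^2}\ge\frac{\phi_{tk}^2}{k^2}\,g^2(k_ga),\qquad\overline{v_d^2}=\frac{\phi_{tk}^2}{k^2}(1-y^2)^2\,\frac{{\rm artanh}\,t}{t}. \tag{15}$$

We have $(1-y^2)^2\le1-t^4$ and $t^{-1}{\rm artanh}\,t\le1+t^2/[3(1-t^2)]$. The product of these two factors is at most $1+t^2/3-2t^4/3\le25/24$. Hence

$$A_{pp}\ge\frac{36}{25}\,g^2(k_ga)\,A_0\qquad(w\text{ constant}). \tag{16}$$

For arbitrary $w(Q)$ we need a bound at every angle. Let ${\bf n}$ and ${\bf n}'$ be the directions of the larger and the smaller momentum. Then

$$\frac{v_x}{v_d}=g(x)\,\frac{|{\bf n}-r{\bf n}'|\,|{\bf n}+t{\bf n}'|}{1-y^2},\qquad r=\frac{y^2g(tx)}{t\,g(x)}. \tag{17}$$

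The integral in Eq. (11) shows that $t^2\le g(tx)/g(x)\le t^2/y$, so $t^5\le r\le ty$. The square of the numerator in Eq. (17) is concave in ${\bf n}\cdot{\bf n}'$. Its minimum is therefore attained for parallel or antiparallel momenta.

For parallel momenta, concavity of $(1-ty)(1+t)$ in $t$ at fixed $y$ gives

$$(1-r)(1+t)\ge\min\{1,\,2(1-y)\}\ge1-y^2 .$$

For antiparallel momenta,

$$\frac{(1+r)(1-t)}{1-y^2}\ge\frac{(1+t^5)(1-t)}{1-t^4}=1-t+\frac{t^4}{1+t^2}\ge1-t+\frac{t^4}2>\frac25 .$$

Thus $v_x\ge\frac25\,g(k_ga)\,v_d$ on the whole energy shell, and

$$A_{pp}\ge\frac{6}{25}\,g^2(k_ga)\,A_0\qquad(\text{any }w). \tag{18}$$

For Cu₂O we take $m_e=1.0\,m$, $m_h=0.7\,m$, $a=7$ Å and $E=1.86$ eV [5], where $m$ is the bare electron mass. Then $k_ga\approx3.1$ and $g\approx0.60$. Equation (16) gives $A_{pp}\ge0.5A_0$, compared with the ratio $2\times10^{-4}$ of Ref. [4]. By Eq. (18), no momentum dependence of the deformation potential can reduce the ratio below 0.08.

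The exchange diagram appeared small in Ref. [4] because the difference $\phi_{k_h}-\phi_{k_e}$ in ${\bf v}_d$ was expanded to first order in ${\bf Q}$. The relevant phonons have $Q\gtrsim k_g$, and there the expansion overestimates the terms without exchange.

## IV. Effects of the exciton-exciton interaction – general form of the rate

We now drop both the product form (6) and the particular vertex (8), and work to leading order in $1/k_ga$. We assume that the recombination amplitudes and the density of final states vary little over the momenta and energies of the carriers in an exciton. The final carrier may lie in any band, any phonons may be emitted, and Umklapp processes are allowed.

Consider a process that removes two slow electrons and one slow hole. At leading order their momenta may be set to zero in the vertex, so the three field operators act at one point. The Pauli principle then leaves only the combination $e_\uparrow e_\downarrow h_\tau$.

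In the golden rule, the energy of the remaining slow carriers is negligible compared with $E$, and their states may be summed by closure. The sum over the total momentum of the products makes the rate local. What remains is a Hermitian $2\times2$ matrix in $\tau$. This matrix is invariant under time reversal, so on a Kramers doublet it is a multiple of the identity.

The same argument applies with electrons and holes interchanged. Processes that produce two fast carriers remove four slow ones, and for these there is only one local operator. The total rate is therefore the expectation value of

$$W=\int d^3r\left[4C_n\,n_{e\uparrow}n_{e\downarrow}n_h+4C_p\,n_{h\uparrow}n_{h\downarrow}n_e+16C_4\,n_{e\uparrow}n_{e\downarrow}n_{h\uparrow}n_{h\downarrow}\right], \tag{19}$$

where the $n$'s are density operators. For slow, uncorrelated, unpolarized carriers the first two terms give $C_nn_e^2n_h+C_pn_en_h^2$. Thus $C_n$ and $C_p$ are the ordinary free-carrier Auger coefficients. The optical selection rules affect the values of the three constants, but not the spin structure of $W$.

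In the rest of this section we neglect the ortho-para splitting, so that the Hamiltonian is independent of spin. Let $\Phi$ be the exact zero-energy scattering solution for four distinguishable particles, with incoming wave (6). Like that wave, it is symmetric under $(1,a)\leftrightarrow(2,b)$. Equation (5) is then the exact fermionic state, since it solves the Schrödinger equation, is antisymmetric, and has the required incoming wave.

Every term of $W$ requires ${\bf r}_1={\bf r}_2$ or ${\bf r}_a={\bf r}_b$. In either case the two spatial functions in Eq. (5) coincide, and Eq. (7) gives

$$\Psi=\Omega^{-1}(\chi,\chi')\,\xi_{\sigma\sigma'}\xi_{\tau\tau'}\,\Phi. \tag{20}$$

We insert this in Eq. (19). The spin sum gives a factor of 2 in each three-body term, and the decay rate of the pair is

$$\Gamma=\frac{2A}{\Omega}\,|(\chi,\chi')|^2,\qquad A=4(\eta_nC_n+\eta_pC_p)\phi_0^2+8\eta_4C_4\phi_0^4. \tag{21}$$

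The interaction enters only through the three numbers

$$\eta_n=\int d^3r\,\frac{|\Phi(0,0;0,{\bf r})|^2}{\phi_0^2},\qquad\eta_p=\int d^3r\,\frac{|\Phi(0,0;{\bf r},0)|^2}{\phi_0^2},\qquad\eta_4=\frac{|\Phi(0,0;0,0)|^2}{\phi_0^4}.$$

They depend only on $m_e/m_h$, and they equal 1 for noninteracting excitons.

Let $\gamma_{\alpha\beta}$ be the thermal average of $\Omega\Gamma$ for the states $\chi_\alpha$ and $\chi_\beta$. Then $R=\frac12\sum\gamma_{\alpha\beta}n_\alpha n_\beta$, with $n_j=n_o/3$ for each ortho state. At low temperature Eqs. (4) and (21) give $\gamma_{\alpha\beta}=2A\delta_{\alpha\beta}$, and therefore

$$A_{pp}=A,\qquad A_{oo}=A/3,\qquad A_{op}=0. \tag{22}$$

This reverses the order found in Ref. [4].

One relation survives at all temperatures $k_BT\ll E$. Both the Hamiltonian and $W$ are invariant under independent rotations $U_e$, $U_h$ of the electron and hole spins. These act in Eq. (3) as $U\to U_eUU_h^{-1}$, which produces every proper rotation of the four-vector $c_\alpha$. Hence $\gamma_{\alpha\beta}$ takes one value $\gamma$ for $\alpha=\beta$ and one value $\gamma'$ for $\alpha\ne\beta$. It follows that $A_{pp}=\gamma/2$, $A_{op}=\gamma'$ and $A_{oo}=\gamma/6+\gamma'/3$, so that

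$$3A_{oo}=A_{pp}+A_{op}. \tag{23}$$

For noninteracting excitons the temperature dependence of the three-body terms is explicit. Let the excitons have momenta ${\bf K}$ and ${\bf P}$. The amplitude at ${\bf r}_1={\bf r}_2={\bf r}_a=0$ is

$$\Omega^{-1}\phi_0\,\phi(r_b)\left[N_{\tau\tau'}e^{im_h{\bf P}\cdot{\bf r}_b/M}-N_{\tau'\tau}e^{im_h{\bf K}\cdot{\bf r}_b/M}\right],$$

where $N=\chi_\alpha^T\xi\chi_\beta=\frac12U_\alpha^{-1}U_\beta\xi$. This matrix has ${\rm tr}\,N^\dagger N=\frac12$. It is antisymmetric for $\alpha=\beta$ and symmetric otherwise. Squaring and integrating over ${\bf r}_b$, and adding the corresponding hole term, we find

$$\begin{aligned}A_{pp}&=2\phi_0^2\left[C_n(1+S_h)+C_p(1+S_e)\right],\\ A_{op}&=4\phi_0^2\left[C_n(1-S_h)+C_p(1-S_e)\right],\end{aligned} \tag{24}$$

with

$$S_i=\left\langle\left[1+\left(\frac{m_i|{\bf K}-{\bf P}|a}{2M}\right)^2\right]^{-2}\right\rangle\approx1-\frac{3m_i^2a^2k_BT}{M\hbar^2}. \tag{25}$$

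Since $S_i>0$, Eqs. (23) and (24) give $A_{pp}>A_{oo}$ at every temperature. The temperature scale in Eq. (25) is about $10^3$ K.

Finally, consider a dilute condensate of density $n$ in the state $\chi$. The two excitons now occupy the same mode, which divides Eq. (5) by $\sqrt2$. This is the familiar reduction of inelastic rates in a condensate [10]. Equation (21) becomes

$$R=\tfrac12A\,|2\det\chi|^2\,n^2. \tag{26}$$

The factor $|2\det\chi|\le1$ is the concurrence [11] of the electron and hole spins. It vanishes for ortho excitons with $J_z=\pm1$. It equals 1 for every state invariant under time reversal, because the $c_\alpha$ are then real up to a common phase. A para condensate thus has the largest possible spin factor.

## V. Direct process – decay of excitons at rest

Without a phonon, the final carriers in the two-band model have momenta ${\bf k}$ and $-{\bf k}$, with $k=k_g$ and $\omega=0$ in the definition of $E$. This process contributes to $C_4$. We calculate its leading term for $k_ga\gg1$, using the interacting wave function of Sec. IV. The problem resembles the radiationless annihilation of the positronium molecule [12].

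The vertex is $V(q)\,m_{\sigma\tau}({\bf k}_1,{\bf p}_1)$. Here $V(q)=4\pi e^2/\epsilon_\infty q^2$ with ${\bf q}={\bf k}_1+{\bf p}_1$, and $m_{\sigma\tau}$ is the overlap $\langle u_{v,-{\bf p}_1}|u_{c,{\bf k}_1}\rangle$ of the Bloch functions.

Both bands are even, so the overlap begins at second order in ${\bf k}\cdot{\bf p}$ theory. As in Ref. [4], we keep this order. The only quadratic forms contained in $\Gamma_6^+\otimes\Gamma_7^+=\Gamma_2^+\oplus\Gamma_5^+$ are $k_yk_z$, $k_zk_x$ and $k_xk_y$. Therefore

$$m({\bf k},0)=\beta_cY({\bf k}),\qquad m(0,{\bf k})=\beta_vY({\bf k}),\qquad Y=k_yk_z\chi_1^*+k_zk_x\chi_2^*+k_xk_y\chi_3^*. \tag{27}$$

With $\Psi$ written in momentum space, the matrix element is

$${\cal M}_{\sigma'\tau'}=\int\frac{d^3k_1d^3p_1}{(2\pi)^6}V(q)\,m_{\sigma\tau}({\bf k}_1,{\bf p}_1)\left[\Psi({\bf k}_1,{\bf p}_1;{\bf k}-{\bf q},-{\bf k})-\Psi({\bf k}_1,{\bf p}_1;{\bf k},-{\bf k}-{\bf q})\right]. \tag{28}$$

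In each term one final carrier is a spectator, which must already have its large momentum in the initial state. At leading order it obtains this momentum from the Coulomb cusp with one other carrier.

Kato's cusp condition [13] states that the wave function, averaged over the direction of ${\bf r}_{ij}$, varies as $1-z_{ij}r_{ij}/a$ when $r_{ij}\to0$. The coefficients are $z_{eh}=1$, $z_{ee}=-m_e/2\mu$ and $z_{hh}=-m_h/2\mu$. The resulting momentum tail is $8\pi z_{ij}/ak^4$ times the wave function at $r_{ij}=0$.

If the spectator's partner is the ejected carrier, $q$ is small, and the two terms of Eq. (28) cancel at order $k^{-4}$. Four cases remain:

| Spectator | Partner | Vertex, in units of $VY$ | $z_{ij}$ |
|---|---|---|---|
| hole | recombining electron | $\beta_c$ | $1$ |
| hole | recombining hole | $\beta_v$ | $-m_h/2\mu$ |
| electron | recombining hole | $-\beta_v$ | $1$ |
| electron | recombining electron | $-\beta_c$ | $-m_e/2\mu$ |

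In each case, integration over the two slow momenta brings all four carriers to one point, where Eq. (20) applies. The sum is

$${\cal M}=\frac{8\pi V(k)}{\Omega\,ak^4}\,(\chi,\chi')\,\Phi(0,0;0,0)\,\beta\;\xi^TY({\bf k})\xi, \tag{29}$$

with

$$\beta=\left(1+\frac{m_e}{2\mu}\right)\beta_c-\left(1+\frac{m_h}{2\mu}\right)\beta_v. \tag{30}$$

The angular average of ${\rm tr}\,Y^\dagger Y$ is $k^4/5$, and the density of final states is $\Omega\mu k/2\pi^2\hbar^2$. The direct contribution to $A$ in Eq. (21) is then

$$A_d=\frac{512\pi}{5}\,\frac{\mu e^4}{\hbar^3\epsilon_\infty^2}\,\frac{\eta_4\,\beta^2}{a\,(k_ga)^7}. \tag{31}$$

This rate remains finite at zero temperature. Through Eq. (26) it applies to condensed para excitons.

The terms in Eq. (30) do not cancel. The nearest odd-parity band $c'$ lies $\delta=0.449$ eV above the conduction band [4]. If only this band is kept, $\beta_c$ and $\beta_v$ have the same numerator, and their energy denominators are $-E_g\delta$ and $E_g(E_g+\delta)$. Thus $\beta_v\approx-0.17\beta_c$ and $\beta\approx2.5\beta_c$. The two like-charge terms, which are absent for the product state (6), increase the rate by a factor of almost five.

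With the parameters of Sec. III,

$$A_d\approx6\times10^{-21}\,\eta_4\,(\beta/\text{Å}^2)^2\ {\rm cm^3/ns}. \tag{32}$$

The momentum matrix elements quoted in Ref. [4] make $\beta$ of order 1 Å$^2$. Since $k_ga\approx3$, Eq. (32) gives only an order of magnitude. For comparison, the leading direct coefficient of Ref. [4] is $5\times10^{-22}\,(T/{\rm K})$ cm³/ns.

## VI. Effects of the ortho-para splitting

For noninteracting excitons, the splitting $\Delta=12$ meV changes only the released energy, by less than 1% per ortho exciton. Equations (16), (18) and (24) are therefore insensitive to it. For interacting excitons it also changes the scattering state.

We calculate this change for $\kappa r_0\ll1$, where $\hbar\kappa=\sqrt{2M\Delta}$ and $r_0$ is the range of the interaction. We use the standard two-channel description of cold collisions [14], neglecting $\Delta$ for $r<r_0$ and the interaction for $r>r_0$.

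By Eq. (21), the only spin state that decays is

$$|s\rangle=\tfrac12\sum_\alpha\chi_\alpha\otimes\chi_\alpha=\tfrac12|pp\rangle+\tfrac{\sqrt3}2|oo\rangle, \tag{33}$$

where $|oo\rangle$ is the ortho pair with zero total angular momentum. Let $a_+$ and $a_-$ be the scattering lengths at $\Delta=0$ of $|s\rangle$ and of the orthogonal combination, and put $b_\pm=a_\pm-r_0$. The radial function $u=(u_p,u_o)$ obeys $u=-Bu'$ at $r_0$, with

$$B_{pp}=\frac{b_++3b_-}4,\qquad B_{oo}=\frac{3b_++b_-}4,\qquad B_{op}=\frac{\sqrt3}4(b_+-b_-).$$

The decay amplitude is proportional to $\langle s|u'(r_0)\rangle$.

For incoming para excitons, $u_p'=1$ and $u_o\propto e^{-\kappa r}$, which gives $u_o'=\kappa B_{op}/(1-\kappa B_{oo})$. For incoming ortho excitons, $u_o'=1$ and $u_p\propto e^{i\kappa r}$, which gives $u_p'=-i\kappa B_{op}/(1+i\kappa B_{pp})$. Projecting on $|s\rangle$, we obtain

$$A_{pp}=A\left(\frac{1-\kappa b_-}{1-\kappa B_{oo}}\right)^2,\qquad A_{oo}=\frac A3\,\frac{1+\kappa^2b_-^2}{1+\kappa^2B_{pp}^2}. \tag{34}$$

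To first order in $\kappa$ the radius $r_0$ drops out:

$$A_{pp}/A_{oo}=3\left[1+\tfrac32\kappa(a_+-a_-)+O(\kappa^2)\right]. \tag{35}$$

For equal masses, Shumway and Ceperley [9] find $a_+=4.57a$ and $a_-=1.51a$. A small splitting therefore increases the para-para rate. The pole in Eq. (34) occurs when the biexciton level crosses the para-para threshold.

In Cu₂O, $\kappa a\approx0.5$, and the correction is not small. Equation (34) is only qualitative there, and the ratio $A_{pp}/A_{oo}$ may differ considerably from 3.

## VII. Comparison with experiment – Conclusions

Yoshioka *et al.* [2] found a two-body loss of para excitons that is independent of temperature. Equations (21) and (24) give such a loss without invoking stress. They also show that a $3:1:0$ pattern would not by itself identify biexciton capture. The two mechanisms can instead be distinguished by their temperature dependence, since the capture coefficients of Ref. [6] vary as $1/T$.

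The size of the measured loss is not explained here. Reported para-para coefficients range from $2\times10^{-18}$ cm³/ns in a stress trap [3] to about $10^{-16}$ cm³/ns [2]. If the value $A_0=8.6\times10^{-20}$ cm³/ns of Ref. [5] is used to fix the strength of the vertex (8), the $\Gamma_{12}^-$ phonon alone gives $A_{pp}$ of order $10^{-20}$ to $10^{-19}$ cm³/ns. This is only an estimate, because Ref. [5] treats the intermediate states differently.

Equation (21) reduces the remaining problem to the free-carrier coefficients and the correlation factors $\eta$, which we have not computed. For $\eta=1$, the value of Ref. [3] corresponds to $C_n+C_p\approx5\times10^{-31}$ cm⁶/s, about the same as in silicon [15].

The ortho-ortho coefficient adopted in Refs. [3,5] is much larger than the para-para one, contrary to Eq. (22). However, the loss of ortho excitons also includes the fast spin-exchange conversion of two ortho excitons into two para excitons [16]. A test of the ratios must therefore follow the total number of excitons. Equation (26) suggests a further test: circularly polarized ortho excitons should have no Auger loss at leading order.

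To summarize, the darkness of the para exciton does not protect it against Auger decay. For noninteracting excitons, the exchange amplitude (11) gives the lower bounds (16) and (18) at any gap. For a large gap and a small splitting, Eqs. (21)–(23) fix the spin dependence to all orders in the interaction, and para excitons decay fastest. The direct process survives at zero temperature, with the coefficient (31).
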